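# Equipartition in a Closed Wave System with a Single Nonlinear Defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lossless system of $N$ wave modes which evolves in discrete time and is linear except for a Kerr phase shift at one site. For every non-zero strength of this defect, and for Gaussian initial data with any positive continuous spectrum, we prove that the power becomes equally distributed over the modes on the time scale $N$. The dynamics is deterministic and measure preserving, and no limit of weak nonlinearity is taken. The linear part has to satisfy three conditions on its impulse response. We verify them for finite networks of long dispersive waveguides. For a ring, the convergence is exponential in $t/N$.

## 1. Introduction

This paper concerns a closed system of $N$ wave modes that is linear except at one site, the defect, where the wave suffers an intensity dependent phase shift. Initially the modes are independent and carry unequal powers. The linear evolution preserves the power of each mode, and the defect holds only a fraction of order $1/N$ of the total. One expects nevertheless that repeated scattering at the defect spreads the power evenly. Planck gave this role to a speck of coal in a reflecting cavity [17].

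Kabat, Ramos, Fernández-Alcázar and Kottos [12] asked whether one nonlinear defect can thermalize a multimode system, and on which time scale. For a continuous-time model they gave an affirmative answer, based on simulations and a kinetic approximation. We treat the question in discrete time, where a unitary step alternates with the phase shift. Such maps are period maps of kicked Hamiltonian systems, and they describe photonic circuits and pulses in fibre loops [21]. The total power is conserved but in general there is no conserved energy, so thermal equilibrium means equipartition of power.

The closest rigorous results are of two kinds. In the first, a nonlinear oscillator relaxes to the temperature of an infinite bath which is already in equilibrium [11, 13, 14]. Outgoing waves never come back, and the spectrum of the bath does not change. In the second, the nonlinearity tends to zero and a wave kinetic equation is derived. Deng and Hani achieved this for the cubic Schrödinger equation in dimension at least three, for as long as the kinetic solution exists [5, 6]. For oscillator chains, both the derivation and the global attraction to equilibrium are open; see [8, Section 14] and [1]. We know of no published proof that a closed deterministic system of wave modes, with a nonlinearity of fixed strength, approaches equipartition from data far from equilibrium.

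Theorem 2.1 proves this for a single defect, and shows that $N$ is the correct time scale. Theorem 4.1 verifies the hypotheses for networks of dispersive waveguides. Every wave may return to the defect many times, along interfering paths. The main step, Theorem 2.2, shows that the defect nevertheless acts on covariances like a linear absorber which emits uncorrelated noise. We then represent this absorber by a beam splitter, which makes the Hilbert–Schmidt distance to equipartition a Lyapunov function.

As in [13, 14], we solve the linear dynamics exactly and expand in the nonlinearity along the linear response. The splitting of a nonlinear output into a linear part and a residual is due to Bussgang [2]. Treating the residual as independent noise after strong dispersion is the heuristic Gaussian noise model of fibre optics [3]. Related universality theorems are known for iterations with delocalized matrices [7, 9, 19]. We do not use them, and work with Gaussian concentration and the second order Poincaré inequality of Chatterjee [4].

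Two cases remain open. We do not treat the autonomous equation of [12], whose equilibria are Rayleigh–Jeans spectra. Nor do we treat a Haar distributed linear part, for which we do not expect the uniform bound in Hypothesis 2(1) to hold.

### 1.1. Organization of the Paper

The next subsection defines the model and states the hypotheses. Section 2 contains Theorems 2.1 and 2.2, with proofs for nonlinearities with bounded derivatives. Section 3 extends Theorem 2.1 to the Kerr nonlinearity. Section 4 deals with networks. Appendix A collects facts on Gaussian vectors, and Appendix B proves the estimate on random matrix products which underlies Theorem 2.2.

### 1.2. Notation and Definition

For each $N$ in an unbounded set of integers, let $U$ be a unitary on $\mathbb C^N$ and $e$ a unit vector. With $\phi(x)=x\,e^{i\vartheta(|x|^2)}$, the dynamics is

$$x_t=\langle e,z_t\rangle,\qquad y_t=\phi(x_t),\qquad z_{t+1}=U\big(z_t+(y_t-x_t)e\big).\tag{1.1}$$

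It is symplectic and preserves $|z_t|$. The initial vector $z_0$ is circular complex Gaussian with covariance $C_0=n(U)$. Thus a mode with eigenvalue $\zeta$ has mean power $n(\zeta)$.

**Hypothesis 1.**

1. $\vartheta\in C^2([0,\infty),\mathbb R)$ is not constant, and $\vartheta'$ is bounded.
2. $n$ is a continuous function on the unit circle, independent of $N$, with $0<n_-\le n\le n_+$.

The Kerr defect is $\vartheta(I)=\lambda I$ with any $\lambda\neq0$. The ratio $n_+/n_-$ is arbitrary.

Multiplying $z_0$ by a phase multiplies $z_t,x_t,y_t$ by the same phase. Hence these variables are centered. We write $\operatorname{Cov}(X,Y)=\mathbb E\,XY^*$, $\operatorname{Cov}(X)=\operatorname{Cov}(X,X)$ and $C_t=\operatorname{Cov}(z_t)$. The mean power $\bar n=N^{-1}\operatorname{tr}C_t$ does not depend on $t$.

**Definition 1.1 (Distance to equipartition).**
$$\mathcal E_N(t)=\sup_{\|B\|\le1}\ \mathbb E\,\Big|\frac1N\langle z_t,Bz_t\rangle-\frac{\bar n}{N}\operatorname{tr}B\Big|.$$

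This controls single realizations as well as averages. For every orthonormal basis $(f_j)$, for instance the modes or the sites, it gives
$$\frac1N\sum_j\big|\,\mathbb E|\langle f_j,z_t\rangle|^2-\bar n\big|\le\mathcal E_N(t).$$

Put $A=U(1-ee^*)$, so that $z_{t+1}=Az_t+y_tUe$. The *impulse response* is $k_t=\langle e,A^{t-1}Ue\rangle$ for $t\ge1$, and $\hat k(w)=\sum_tk_tw^t$. On a time window $0\le t<T$ we have

$$x=Oz_0+Ky,\qquad (Oz)_t=\langle e,A^tz\rangle,\qquad K_{tu}=k_{t-u}\mathbb 1(t>u).\tag{1.2}$$

If $y$ is regarded as a free input, the linear map $(z_t,y_t)\mapsto(z_{t+1},x_t)$ is unitary. So is $(z_0,y)\mapsto(z_T,x)$, and therefore

$$OO^*+KK^*=1.\tag{1.3}$$

We always take $T=\lfloor SN\rfloor$ with $S$ fixed. For matrices, $\|B\|$ is the operator norm, $\circ$ is the entrywise product, and
$$\|B\|_p=\Big(\frac1N\sum_{t,u}|B_{tu}|^p\Big)^{1/p},\qquad p=2,4.$$
We use $\|BB'\|_2\le\|B\|\|B'\|_2$, $\ \|B\|_4^2\le\|B\|\|B\|_2$ and $\|B\circ B'\|_2\le\|B\|_4\|B'\|_4$. The matrix $B^{>W}$ is obtained from $B$ by deleting the entries with $|t-u|\le W$.

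**Hypothesis 2.**

1. *No fast returns.* There is $\kappa\ge1$ such that $|\hat k(w)|\le\kappa/\theta$ whenever $|w|=e^{-\theta/N}$ and $\theta\ge1$.
2. *No echoes.* Let $S>0$, and let $B$ be a finite product of factors $K$, $K^*$ and $\operatorname{diag}(\mathbb 1_I(t/N))$, with intervals $I$. Then $\lim_{W\to\infty}\limsup_N\|B^{>W}\|_4=0$.
3. *Return times.* The measures $\pi_N=\sum_t|k_t|^2\delta_{t/N}$ converge weakly to a probability measure $\pi$ of mean one. Moreover, $\pi$ dominates a positive multiple of Lebesgue measure on some interval $[a_1,a_2]$, $0<a_1<a_2$.

The mean of $\pi$ is the fraction of modes that reach the defect in times of order $N$; see (2.9). Condition (1) implies $k_t\to0$ for each fixed $t$. It also implies

$$\|\mathsf wK\mathsf w^{-1}\|\le\kappa/\theta,\qquad \mathsf w=\operatorname{diag}(e^{-\theta t/N}).\tag{1.4}$$

A *family* is a sequence of matrices indexed by $N$ with bounded operator norms. The letter $c$ denotes constants which may depend on $S$ and on the data of the model, but not on $N$ or on the block length $W$ introduced below.

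## 2. Equipartition for a Single Defect

### 2.1. Statements and Discussions

**Theorem 2.1 (Equipartition).** *Assume Hypotheses 1 and 2. Let $R\ge3a_2$ and $\varepsilon(R)=\int(a-R)_+\,\pi(da)$. There is $\gamma>0$ such that for all $s\ge0$*

$$\limsup_{N\to\infty}\mathcal E_N(\lfloor sN\rfloor)\le2n_+\Big(e^{-\gamma s}+\sqrt{\varepsilon(R)}\Big).\tag{2.1}$$

*In particular, the left side tends to zero as $s\to\infty$, and it does so exponentially if $\pi$ has bounded support. Moreover,*

$$\mathbb E|z_t-U^tz_0|^2\le c\,t\qquad\text{for }t\le N.\tag{2.2}$$

By (2.2), the distribution of power over the modes does not change in times $o(N)$.

For the rest of this section we assume in addition that $\phi$, as a map of $\mathbb R^2$, has bounded first and second derivatives. Section 3 removes this assumption.

For a standard circular Gaussian $Z$ and $P\ge0$, put
$$r(P)=\mathbb E\big[|Z|^2e^{i\vartheta(P|Z|^2)}\big],\qquad\sigma(P)^2=1-|r(P)|^2.$$
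These functions are continuous. Since $\vartheta$ is not constant, $\sigma(P)>0$ for $P>0$. Let $\psi_P(a)=\sum_{j\ge1}p_j(P)a^j$ be the probability generating function of Lemma A.1.

Divide the time window into blocks $I$ of length $W$. We round the window to whole blocks, which changes only $O(W)$ rows of any matrix. Define:

- $P_I=\max_{t\in I}\mathbb E|x_t|^2$;
- $X_I$, the covariance of $(x_t)_{t\in I}$ with all diagonal entries raised to $P_I$;
- $(\Psi_I)_{tu}=\psi_{P_I}\big(|(X_I)_{tu}|^2/P_I^2\big)$, with $\Psi_I=1$ if $P_I=0$.

By Schur's product theorem, $\Psi_I$ is positive semidefinite. Its diagonal entries are $1$, and all its entries lie in $[0,1]$.

Let $\mathsf P,r,\sigma,\mathsf X,\mathsf N$ be the block diagonal matrices with blocks $P_I$, $r(P_I)$, $\sigma(P_I)$, $X_I$, $\Psi_I\circ X_I$. Let $\Pi$ delete the entries of a matrix outside the diagonal blocks. We write $B\simeq B'$ if
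$$\lim_{W\to\infty}\limsup_{N\to\infty}\|B-B'\|_2=0,$$
and $o(1)$ refers to the same order of limits.

**Theorem 2.2 (Gaussian closure).** *The residual $\xi=y-rx$ satisfies*
$$\operatorname{Cov}(\xi,z_0)\simeq0,\qquad\operatorname{Cov}(\xi)\simeq\sigma^2\mathsf N,\qquad\Pi\operatorname{Cov}(\xi,x)\simeq0,\qquad\Pi\operatorname{Cov}(x)\simeq\mathsf X.$$

The second relation concerns all pairs of times, including those a distance of order $N$ apart. The residual is thus uncorrelated with the residuals emitted on earlier passages.

### 2.2. Auxiliary Statements

When we differentiate, we identify $\mathbb C$ with $\mathbb R^2$ and write $z_0=(C_0/2)^{1/2}g$, with $g$ standard Gaussian in $\mathbb R^{2N}$. We denote by $\nabla$ the derivative in $g$. For $g_p$ as in Appendix A, $\tilde x$ is the solution obtained from $g_p$ instead of $g$.

Let $\mathsf J$ be the cyclic shift on $\mathbb C^T$.

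**Definition 2.3.** A family $B$ is *slow* if
$$\lim_{\delta\to0}\limsup_N\max_{0\le\tau\le\delta N}\|[\mathsf J^\tau,B]\|_2=0.$$
We denote by $\mathfrak A$ the closure, among families and in the seminorm $\limsup_N\|\cdot\|_2$, of the $*$-algebra generated by $K$, $\mathsf J$ and the slow complex diagonal families.

**Lemma 2.4.**

1. *The maps $z_0\mapsto x$, $z_0\mapsto y$ and $z_0\mapsto z_t$, $t\le T$, are Lipschitz uniformly in $N$. Their covariances are bounded in norm, and $\mathbb E|x_t|^4\le c$.*
2. *The bound (2.2) holds.*
3. *The diagonal families with entries $\mathbb E|x_t|^2$ and $\mathbb E\,h(x_t,\tilde x_{t-j})$ are slow, for every bounded Lipschitz function $h$ and every fixed $j$.*

**Lemma 2.5.** *Every $B\in\mathfrak A$ is slow and satisfies $\lim_W\limsup_N\|B^{>W}\|_4=0$. Moreover, $OC_0O^*\in\mathfrak A$.*

Let $D$ be the block diagonal matrix with the real $2\times2$ blocks $d\phi(x_t)$. Put
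$$r_0=\mathbb ED,\qquad\Delta=D-r_0,\qquad\mathcal R_0=(1-Kr_0)^{-1},\qquad F_0=\mathcal R_0K.$$

**Lemma 2.6.** *The matrix $r_0$ is complex diagonal and slow. We have $\mathcal R_0,F_0\in\mathfrak A$ and $\|F_0\|_4\to0$. Furthermore,*

$$(1-KD)^{-1}=\sum_{m\ge0}(F_0\Delta)^m\mathcal R_0,\qquad\|(F_0\Delta)^m\|\le c\,2^{-m}.\tag{2.3}$$

The next lemma says that the wave arriving at the defect is locally Gaussian.

**Lemma 2.7.** *Fix $W$ and a continuous function $h$ on $\mathbb C^W$ of at most quadratic growth. Let $Z^{(t)}$ be circular Gaussian with the covariance of $(x_t,\dots,x_{t+W-1})$. Then*
$$\frac1N\sum_{t<T}\big|\mathbb E\,h(x_t,\dots,x_{t+W-1})-\mathbb E\,h(Z^{(t)})\big|^2\to0.$$

The following maximum principle is deduced from Theorem 2.2.

**Lemma 2.8.** *For fixed $W$, the fraction of blocks that violate $n_-/2\le X_I\le2n_+$ tends to zero.*

**Lemma 2.9.** *Let $R\ge3a_2$, and let $\mathsf P$ be a slow real diagonal family on a window of length $RN+O(1)$, with mean entry $p$. Then*
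$$\|\mathsf P-p\|_2^2\le c_R\|[\mathsf P,K]\|_2^2+o(1),$$
*where $c_R$ depends only on $R$ and $\pi$.*

### 2.3. Proofs

**Proof of Theorem 2.2.** Consider first $\xi_0=y-r_0x$. Differentiating (1.2) and using (2.3), we get

$$\nabla\xi_0=\sum_{m\ge0}\Delta(F_0\Delta)^m\,\mathcal R_0O(C_0/2)^{1/2}.\tag{2.4}$$

By Gaussian integration by parts, the real covariance of $\xi_0$ and $z_0$ is $\mathbb E[\nabla\xi_0](C_0/2)^{1/2}$. Lemma B.1 gives $\|\mathbb E\,\Delta(F_0\Delta)^m\|_2\to0$ for each $m$. Hence $\|\operatorname{Cov}(\xi_0,z_0)\|_2\to0$.

Call a family $B$ *almost banded* if $\lim_V\limsup_N\|B^{>V}\|_2=0$. We claim that $\operatorname{Cov}(\xi_0)$ is almost banded. Let $\tilde\Delta$ be $\Delta$ evaluated at $\tilde x$. By (A.1) and (2.4), the covariance is, up to a constant factor, the sum over $m,m'$ and the integral over $p$ of

$$\mathbb E\big[(\Delta F_0)^m\,\Delta\,B\,\tilde\Delta^{\mathsf T}\,(F_0^*\tilde\Delta^{\mathsf T})^{m'}\big],\tag{2.5}$$

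with $B=\mathcal R_0OC_0O^*\mathcal R_0^*\in\mathfrak A$. The terms have norm at most $c\,2^{-m-m'}$. So it suffices to show that (2.5) is almost banded for fixed $p,m,m'$ and every $B\in\mathfrak A$. We use induction on $\min(m,m')$.

Let $B_V$ have the entries $(1-|t-u|/V)_+B_{tu}$. This is an average of unitary conjugates of $B$, so $\|B_V\|\le\|B\|$. Lemma 2.5 gives $\lim_V\limsup_N\|B-B_V\|_4=0$. By Lemma B.1, the contribution of $B-B_V$ to (2.5) is arbitrarily small in $\limsup_N\|\cdot\|_2$ for large $V$.

For fixed $V$, the matrix $B_V$ is a finite sum of terms $\Lambda\mathsf J^j$, where $\Lambda$ is diagonal and slow. For such a term,
$$\Delta\Lambda\mathsf J^j\tilde\Delta^{\mathsf T}=L\mathsf J^j,$$
where $L$ is block diagonal with blocks $\Delta_t\Lambda_t\tilde\Delta_{t-j}^{\mathsf T}$. By phase invariance, the blocks of $\mathbb EL$ commute with rotations, so $\mathbb EL$ is complex diagonal. It is slow by Lemma 2.4(3).

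The part $L-\mathbb EL$ contributes $o(1)$ to (2.5), by Lemma B.1. For the part $\mathbb EL$ there are three cases.

- If $m=m'=0$, the contribution $(\mathbb EL)\mathsf J^j$ is banded, apart from $O(1)$ rows.
- If exactly one of $m,m'$ vanishes, the contribution is $o(1)$, again by Lemma B.1.
- If both are positive, the contribution has the form (2.5), with $m-1$, $m'-1$ and $F_0(\mathbb EL)\mathsf J^jF_0^*\in\mathfrak A$.

This proves the claim.

Now fix $W$. Since $\mathbb E|x_t|^2$ is slow, $\|\Pi\operatorname{Cov}(x)-\mathsf X\|_2\to0$. Lemmas 2.7 and A.1 give $\|r-r_0\|_2\to0$. Replacing $\xi_0$ by $\xi$ therefore changes the covariances by $o(1)$. The same two lemmas give
$$\|\Pi\operatorname{Cov}(\xi)-\sigma^2\mathsf N\|_2\to0,\qquad\|\Pi\operatorname{Cov}(\xi,x)\|_2\to0.$$
Finally, an almost banded family $B$ satisfies $B\simeq\Pi B$. Indeed, only a fraction $2V/W$ of the rows have an entry with $|t-u|\le V$ outside the diagonal blocks. ∎

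**Proof of Theorem 2.1 for bounded derivatives.** The bound (2.2) is Lemma 2.4(2). Put $d(t)=\|C_t-\bar n\|_2^2$. By (A.2), the variance of $N^{-1}\langle z_t,Bz_t\rangle$ is $O(1/N)$, uniformly for $\|B\|\le1$. Hence $\mathcal E_N(t)\le\sqrt{d(t)}+O(N^{-1/2})$, and it remains to estimate $d$.

On the exceptional blocks of Lemma 2.8, we redefine $P_I=n_-$ and $X_I=n_-1$. The conclusions of Theorem 2.2 persist, and $\mathsf P$ is slow. We now have
$$\sigma\ge\sigma_0:=\min_{n_-/2\le P\le2n_+}\sigma(P)>0.$$
Looking at $2\times2$ submatrices of $X_I$, and using $\psi_P(a)\le a$, we also get $(\Psi_I)_{tu}\le1-n_-/(4n_+)$ for $t\ne u$.

*Step 1: a unitary dilation.* Define
$$\nu=\sigma^{-1}\xi,\qquad\ell=\sigma x-\bar r\nu.$$
Then $y=rx+\sigma\nu$, and $(x_t,\nu_t)\mapsto(y_t,\ell_t)$ is unitary. So is $(z_t,\nu_t)\mapsto(z_{t+1},\ell_t)$.

Let $T_1\le T_2$ be the multiples of $W$ nearest to $sN$ and $s'N$, where $s\le s'\le s+R$. This rounding changes $d$ by $o(1)$, because $C_{t+1}-UC_tU^*$ has bounded norm and rank at most two. There is a deterministic unitary
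$$\mathcal U:\ \big(z_{T_1},\nu|_{[T_1,T_2)}\big)\mapsto\big(z_{T_2},\ell|_{[T_1,T_2)}\big).$$

Likewise, $z_{T_1}$ is the image of $(z_0,\nu|_{[0,T_1)})$ under a contraction. By Theorem 2.2, $\operatorname{Cov}(z_0,\nu)\simeq0$ and $\operatorname{Cov}(\nu)\simeq\mathsf N$. Since $0\le\mathsf N\le2n_+$, we obtain

$$\operatorname{Cov}\big(z_{T_1},\nu|_{[T_1,T_2)}\big)\simeq0,\qquad C_{T_1}\simeq C'\ \text{ for some }0\le C'\le2n_+.\tag{2.6}$$

From now on all time indices are restricted to $[T_1,T_2)$. Conjugation by $\mathcal U$ preserves the Hilbert–Schmidt distance of a covariance to $\bar n$. Therefore
$$\mathcal D:=d(T_1)-d(T_2)=\|\operatorname{Cov}(\ell)-\bar n\|_2^2-\|\mathsf N-\bar n\|_2^2+2\|\operatorname{Cov}(z_{T_2},\ell)\|_2^2+o(1).$$

By Theorem 2.2, $\Pi\operatorname{Cov}(\ell)\simeq\sigma^2\mathsf X+|r|^2\mathsf N$. This matrix and $\mathsf N$ both have the diagonal $\mathsf P$. Their off-diagonal entries are $\big(\Psi_{tu}+\sigma^2(1-\Psi_{tu})\big)X_{tu}$ and $\Psi_{tu}X_{tu}$, respectively. With $q=\big(1+\sigma_0^2n_-/(4n_+)\big)^{-1}<1$, it follows that
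$$\|\mathsf N-\mathsf P\|_2\le q\,\|\operatorname{Cov}(\ell)-\mathsf P\|_2+o(1).$$
Consequently,

$$\mathcal D\ge(1-q^2)\|\operatorname{Cov}(\ell)-\mathsf P\|_2^2+2\|\operatorname{Cov}(z_{T_2},\ell)\|_2^2-o(1).\tag{2.7}$$

In particular, $d(T_2)\le d(T_1)+o(1)$.

*Step 2: the decrease controls the distance.* Take $s'=s+R$. We write $u\lesssim\mathcal D$ if $u\le c_*\mathcal D+o(1)$ for a constant $c_*$ depending only on $R,\pi,n_\pm,\sigma_0$.

Put $\mathcal R=(1-Kr)^{-1}$ and $F=\mathcal RK$. By (1.2), $x=\mathcal R(Oz_{T_1}+K\sigma\nu)$. So the blocks of $\mathcal U$ which produce $\ell$ are
$$\mathcal U_{\ell z}=\sigma\mathcal RO,\qquad\mathcal U_{\ell\nu}=\sigma F\sigma-\bar r.$$
The $\ell$-rows of the identity $\operatorname{Cov}(z_{T_2}\oplus\ell)\,\mathcal U=\mathcal U\operatorname{Cov}(z_{T_1}\oplus\nu)$ read
$$\operatorname{Cov}(\ell)\,\mathcal U_{\ell z}+\operatorname{Cov}(\ell,z_{T_2})\,\mathcal U_{zz}\simeq\mathcal U_{\ell z}C_{T_1},\qquad\operatorname{Cov}(\ell)\,\mathcal U_{\ell\nu}+\operatorname{Cov}(\ell,z_{T_2})\,\mathcal U_{z\nu}\simeq\mathcal U_{\ell\nu}\mathsf N.$$
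All blocks of $\mathcal U$ are contractions, so (2.7) yields

$$\|\mathsf P\,\mathcal U_{\ell z}-\mathcal U_{\ell z}C_{T_1}\|_2^2\lesssim\mathcal D,\qquad\|[\mathsf P,F]\|_2^2\lesssim\mathcal D.\tag{2.8}$$

Since $F=K(1-rK)^{-1}$, we have $[\mathsf P,K]=(1-Kr)[\mathsf P,F](1-rK)$, and $\|K\|,\|r\|\le1$. Lemma 2.9 then gives $\|\mathsf P-p\|_2^2\lesssim\mathcal D$ for a number $p\in[0,2n_+]$. We insert this in (2.8) and use $O=(1-Kr)\sigma^{-1}\mathcal U_{\ell z}$ to get
$$\|O(C_{T_1}-p)\|_2^2\lesssim\mathcal D.$$

By (1.3) and Hypothesis 2(3),

$$\frac1N\operatorname{tr}O^*O=\frac1N\sum_{t<T_2-T_1}\Big(1-\sum_{u\le t}|k_u|^2\Big)\longrightarrow\int\min(a,R)\,\pi(da)=1-\varepsilon(R).\tag{2.9}$$

Also $d(T_1)\le\|C_{T_1}-p\|_2^2$, because $\operatorname{tr}C_{T_1}=N\bar n$. Using (2.6) and $0\le O^*O\le1$, we find
$$d(T_1)\le\|O(C_{T_1}-p)\|_2^2+\frac1N\operatorname{tr}\big[(1-O^*O)(C_{T_1}-p)^2\big]\le c_*\mathcal D+4n_+^2\varepsilon(R)+o(1).$$

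*Step 3: iteration.* We may assume $c_*\ge2$. For $\bar d(s)=\limsup_Nd(\lfloor sN\rfloor)$ we have shown
$$\bar d(s+R)\le(1-c_*^{-1})\,\bar d(s)+c_*^{-1}\,4n_+^2\varepsilon(R).$$
The function $\bar d$ is non-increasing, and $\bar d(0)\le n_+^2$. Hence
$$\bar d(s)\le2n_+^2e^{-s/(c_*R)}+4n_+^2\varepsilon(R).$$
This proves (2.1) with $\gamma=1/(2c_*R)$. Note that $\gamma$ depends on $\phi$ only through a lower bound on $\sigma_0$. ∎

**Proof of Lemma 2.4.** (1) Choose $\theta\ge2\kappa\operatorname{Lip}(\phi)$. For two solutions, (1.2) and (1.4) give $|\mathsf w(x-x')|\le2|z_0-z_0'|$. Removing the weight costs a factor $e^{\theta S}$. By unitarity, $|z_t-z_t'|\le|z_0-z'_0|+|y-y'|$. The remaining claims follow from (A.2).

(2) This argument uses only $|\phi(x)|=|x|$. On the window $[0,\tau)$ with $\tau\le N$, the same weighted estimate gives $|y|=|x|\le c|Oz_0|$. Moreover, $\mathbb E|Oz_0|^2\le n_+\tau$.

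Let $(O_Uz)_t=\langle e,U^tz\rangle$. Taking $y=x$ in (1.2) shows that $O_U=(1-K)^{-1}O$, which is bounded by (1.4). Now (1.1) gives
$$z_\tau-U^\tau z_0=U^\tau O_U^*(y-x),$$
and (2.2) follows.

(3) Let $x',\tilde x'$ be the solutions with initial values $U^\tau z_0,U^\tau\tilde z_0$. Since $C_0$ commutes with $U$, the pair $(x',\tilde x')$ has the same law as $(x,\tilde x)$. By (1) and (2),
$$\mathbb E\sum_{t<T}|x_{t+\tau}-x'_t|^2\le c\tau,$$
and the same holds for $\tilde x$. Each of the sequences $\Lambda_t$ in question therefore satisfies $\sum_t|\Lambda_{t+\tau}-\Lambda_t|^2\le c\tau$. ∎

**Proof of Lemma 2.5.** The Toeplitz matrix $K$ differs from $\mathsf J^{-\tau}K\mathsf J^\tau$ only in $\tau$ rows and $\tau$ columns, so it is slow. Slow families form a closed $*$-algebra. This proves the first claim.

A slow diagonal family is approximated by its averages over intervals of length $\delta N$. Also, $\mathsf J$ commutes with slow families up to $o(1)$. Hence $B\in\mathfrak A$ is approximated in $\limsup_N\|\cdot\|_2$ by finite sums $B'$ of the following terms: a bounded coefficient, times a power of $\mathsf J$, times a product as in Hypothesis 2(2). The second claim follows from
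$$|B_{tu}|^4\le c\big(|B'_{tu}|^4+|B_{tu}-B'_{tu}|^2\big),$$
where $c$ depends only on $\|B\|$.

The rows of $OA$ are those of $O$ shifted by one, and $U-A$ has rank one. With $(\mathsf Jv)_t=v_{t-1}$, the difference $OU-\mathsf J^{-1}O$ therefore has bounded rank. If $n$ is a trigonometric polynomial, then $OC_0O^*$ equals $n(\mathsf J^{-1})(1-KK^*)$ up to a family of bounded rank. The general case follows by uniform approximation of $n$. ∎

**Proof of Lemma 2.6.** By phase invariance, $\mathbb E\,d\phi(x_t)$ commutes with rotations, so it is a complex number. Slowness is Lemma 2.4(3).

For large $\theta$, (1.4) shows that $Kr_0$ and $F_0\Delta$ have norm at most $1/2$ after conjugation by $\mathsf w$. This gives $\mathcal R_0,F_0\in\mathfrak A$. It also gives (2.3), since $1-KD=(1-Kr_0)(1-F_0\Delta)$.

The entries of $F_0$ with $|t-u|\le W$ are polynomials in $k_1,\dots,k_W$, with bounded coefficients and no constant term. They tend to zero uniformly. Lemma 2.5 now gives $\|F_0\|_4\to0$. ∎

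**Proof of Lemma 2.7.** Let $G=(1-KD)^{-1}K=\sum_m(F_0\Delta)^mF_0$. Lemma B.1 gives $\mathbb E\|G\|_4^4\to0$. Differentiating (1.2) twice, we obtain
$$\nabla^2x_t=\sum_vG_{tv}\,d^2\phi(x_v)[\nabla x_v,\nabla x_v].$$
Since $\|\nabla x\|\le c$, the Cauchy–Schwarz inequality gives $\|\nabla^2x_t\|\le c\max_v|G_{tv}|$. Hence
$$N^{-1}\sum_t\mathbb E\|\nabla^2x_t\|^4\to0.$$

Outside a set of $o(N)$ times $t$, the Hessians of $x_t,\dots,x_{t+W-1}$ thus tend to zero in $L^4$, uniformly in $t$. Take any sequence of such times along which the covariance of this vector converges. By (A.3), applied to its real linear combinations, the vector converges in law to a Gaussian. The limit is circular by phase invariance. The bounded fourth moments give convergence of the expectation of $h$.

The covariances range over a compact set, so the convergence is uniform over these times. The exceptional times contribute $o(1)$. ∎

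**Proof of Lemma 2.8.** Let $\mathcal R=(1-Kr)^{-1}$ and $F=\mathcal RK$. Since $x=\mathcal R(Oz_0+K\xi)$, Theorem 2.2 gives

$$\operatorname{Cov}(x)\simeq\mathcal R\big(OC_0O^*+K\sigma\mathsf N\sigma K^*\big)\mathcal R^*.\tag{2.10}$$

If $C_0$ and $\mathsf N$ are replaced by $1$, then by (1.3) the right side becomes
$$\mathcal R(1-Krr^*K^*)\mathcal R^*=\mathcal R+\mathcal R^*-1.$$
The diagonal blocks of this matrix tend to $1$, because $k_t\to0$ for fixed $t$.

Let $\mathsf Y=(\mathsf X-n_+)_+$, and let $\mathsf Y'$ have the blocks $\Psi_I\circ Y_I$. Since $\Psi_I$ is positive semidefinite with unit diagonal, $\mathsf N\le n_++\mathsf Y'$. Taking diagonal blocks in (2.10), we get
$$\mathsf X-n_+\le\Pi(F\sigma\mathsf Y'\sigma F^*)+\mathsf E$$
for a block diagonal Hermitian $\mathsf E\simeq0$.

For Hermitian matrices, $B\le B'$ implies $\|B_+\|_2\le\|B'\|_2$. We make the weight $\mathsf w$ constant on blocks, which changes it by a factor $1+o(1)$. We choose $\theta$ so large that $\|\mathsf wF\mathsf w^{-1}\|\le1/2$. Then
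$$\|\mathsf w\mathsf Y\mathsf w\|_2\le\tfrac14\|\mathsf w\mathsf Y'\mathsf w\|_2+o(1)\le\tfrac14\|\mathsf w\mathsf Y\mathsf w\|_2+o(1).$$
So $\mathsf Y\simeq0$. In the same way, $(n_--\mathsf X)_+\simeq0$.

Finally, fix a block length $W_0$ and let $W$ run through its multiples. The $W_0$-blocks of $\operatorname{Cov}(x)$ are compressions of its $W$-blocks. Hence, for block length $W_0$, both positive parts tend to zero in $\|\cdot\|_2$ as $N\to\infty$. Chebyshev's inequality completes the proof. ∎

**Proof of Lemma 2.9.** By slowness and the Riesz–Kolmogorov theorem, every subsequence has a further subsequence along which $s\mapsto\mathsf P_{\lfloor sN\rfloor}$ converges in $L^2(0,R)$ to a function $P$. Along it,
$$\|[\mathsf P,K]\|_2^2\to\int\pi(da)\int_0^{(R-a)_+}|P(s+a)-P(s)|^2\,ds.$$
The limit dominates a multiple of the integral of $|P(s)-P(s')|^2$ over the pairs with $a_1\le|s-s'|\le a_2$.

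Cut $[0,R]$ into equal cells of length at most $(a_2-a_1)/4$. Join two cells if all distances between their points lie in $[a_1,a_2]$. The admissible index differences include two consecutive integers, and $R\ge3a_2$. So any two adjacent cells have a common neighbour, and the graph is connected. The triangle inequality along paths in this graph bounds $\iint_{[0,R]^2}|P(s)-P(s')|^2$ by a multiple of the restricted integral. ∎

## 3. The Kerr Defect

We now prove Theorem 2.1 under Hypotheses 1 and 2 alone. The derivative of $\phi$ may grow like $|x|^2$. We balance this growth against Gaussian tails, in the manner of Yudovich's uniqueness argument [20].

Let $\chi$ be smooth, compactly supported and equal to $1$ on $[0,1]$. Let $\phi_M$ be defined with $\chi(\cdot/M)\vartheta$ in place of $\vartheta$. Denote the corresponding solution, with the same $z_0$, by $z',x',y'$. For large $M$, Section 2 applies to it.

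**Lemma 3.1.** *For every $s$,*
$$\lim_{M\to\infty}\limsup_N\max_{t\le sN}\frac1N\,\mathbb E|z_t-z_t'|^2=0.$$

### 3.1. Proofs

**Proof of Theorem 2.1.** The proof of (2.2) did not use bounds on derivatives. As $M\to\infty$, the function $r(P)$ of $\phi_M$ converges to that of $\phi$, uniformly on $[n_-/2,2n_+]$. So (2.1) holds for $z'$ with a $\gamma$ independent of $M$, for $M$ large. For $\|B\|\le1$,
$$\frac1N\,\mathbb E\big|\langle z_t,Bz_t\rangle-\langle z_t',Bz_t'\rangle\big|\le2\sqrt{n_+}\Big(\frac1N\mathbb E|z_t-z_t'|^2\Big)^{1/2}.$$
The theorem follows from Lemma 3.1. ∎

**Proof of Lemma 3.1.** For $1\le m\le M$ and $x,x'\in\mathbb C$,

$$|\phi(x)-\phi_M(x')|\le c_1m|x-x'|+2|x'|\,\mathbb 1(|x'|^2>m),\qquad c_1=3+3\|\vartheta'\|_\infty.\tag{3.1}$$

If $|x'|^2>m$, the left side is at most $|x|+|x'|$, and (3.1) follows. Otherwise $\phi_M(x')=\phi(x')$, and the left side is at most
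$$|x-x'|+\sqrt m\,\big|e^{i\vartheta(|x|^2)}-e^{i\vartheta(|x'|^2)}\big|.$$
We bound the last modulus by $3\|\vartheta'\|_\infty\sqrt m\,|x-x'|$ if $|x-x'|\le\sqrt m$, and by $2$ if not. This proves (3.1).

Consider a window of length $\lfloor s_0N\rfloor$ starting at a time $t_0=O(N)$, where $s_0\le1$. Put $\eta_t=|x_t'|\mathbb 1(|x_t'|^2>m)$. By Lemmas 2.7 and 2.8, for fixed $M$,
$$\limsup_N\frac1N\mathbb E|\eta|^2\le c_2e^{-m/(4n_+)},$$
where $c_2$ depends only on $n_+$.

Apply (1.2), (1.4) and (3.1) with $\theta=2\kappa c_1m$. This gives
$$|\mathsf w(x-x')|\le2|z_{t_0}-z'_{t_0}|+2|\eta|.$$
Throughout the window we therefore have
$$|z_t-z_t'|\le|z_{t_0}-z_{t_0}'|+|y-y'|\le c_3\,m\,e^{2\kappa c_1s_0m}\big(|z_{t_0}-z'_{t_0}|+|\eta|\big),$$
with $c_3$ independent of $m$ and $M$.

Fix $s_0$ with $2\kappa c_1s_0\le1/(16n_+)$, and suppose that the claim holds at time $t_0$. Let $N\to\infty$, then $M\to\infty$, then $m\to\infty$. The claim follows on the whole window. It holds at $t_0=0$, and finitely many windows cover $[0,sN]$. ∎

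## 4. Networks of Dispersive Waveguides

Fix $0<\alpha<1$. A *waveguide* of length $L$ is a row of cells $(u_i,v_i)\in\mathbb C^2$, $1\le i\le L$, with input $u_0$, output $u_L$ and the local rule
$$\begin{pmatrix}u_i\\v_i\end{pmatrix}_{t+1}=\begin{pmatrix}-\alpha&\sqrt{1-\alpha^2}\\\sqrt{1-\alpha^2}&\alpha\end{pmatrix}\begin{pmatrix}u_{i-1}\\v_i\end{pmatrix}_t.$$
Each cell has the transfer function
$$b(w)=w\,\frac{w-\alpha}{1-\alpha w}.$$
On the unit circle, $b(e^{i\omega})=e^{i\beta(\omega)}$ with
$$\beta'(\omega)=1+\frac{1-\alpha^2}{|1-\alpha e^{i\omega}|^2}.$$
The function $\beta'$ is analytic and non-constant, and it has mean $2$.

A *network* consists of the defect and $d$ waveguides of lengths $L_1,\dots,L_d$. A fixed unitary matrix
$$\mathsf V=\begin{pmatrix}0&v'\\v&\mathsf V'\end{pmatrix}$$
maps $y_t$ and the $d$ outputs to $x_{t+1}$ and the $d$ inputs. This defines a system (1.1) with $N=1+2\sum_jL_j$. Its impulse response is

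$$\hat k(w)=w\,f\big(b(w)^{L_1},\dots,b(w)^{L_d}\big),\qquad f(\zeta)=v'Z(1-\mathsf V'Z)^{-1}v,\quad Z=\operatorname{diag}(\zeta).\tag{4.1}$$

We call the network *irreducible* if $f$ depends on each of its variables. This holds, for example, if $v_jv_j'\ne0$ for all $j$. The *ring* is the case $d=1$.

**Theorem 4.1.** *Let the network be irreducible, and let $L_j/N\to\lambda_j>0$, with $\lambda_1,\dots,\lambda_d$ rationally independent. Then Hypothesis 2 holds. For the ring, $\pi$ has bounded support.*

**Corollary 4.2.** *In such a network, a single Kerr defect of any strength $\lambda\neq0$ leads to equipartition: $\lim_{s\to\infty}\limsup_N\mathcal E_N(\lfloor sN\rfloor)=0$. In the ring, $\limsup_N\mathcal E_N(\lfloor sN\rfloor)\le2n_+e^{-\gamma s}$ for some $\gamma>0$.*

### 4.1. Proofs

The corollary follows from Theorems 2.1 and 4.1.

**Proof of Theorem 4.1.** Since $\mathsf V$ is unitary, $|f|\le1$ on the polydisc and $|f|=1$ almost everywhere on the torus. Write $f=\sum_{m\in\mathbb N_0^d}f_m\zeta^m$. Then $f_0=0$ and $\sum|f_m|^2=1$.

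*Condition (1).* By Schwarz's lemma, $|f(\zeta)|\le\max_j|\zeta_j|$. Also $|b(w)|\le|w|$. For $|w|=e^{-\theta/N}$ we get $|\hat k(w)|\le e^{-\theta\min_jL_j/N}$, which implies (1).

*Condition (3).* For $\theta>0$, Parseval's identity gives
$$\int e^{-2\theta a}\,\pi_N(da)=\int\big|\hat k(e^{i\omega-\theta/N})\big|^2\,\frac{d\omega}{2\pi}.$$
We insert the power series of $f$, which converges absolutely and uniformly in $N$. For fixed $m$,
$$b(e^{i\omega-\theta/N})^{m\cdot L}=e^{i(m\cdot L)\beta(\omega)}\big(e^{-\theta(m\cdot\lambda)\beta'(\omega)}+o(1)\big).$$
If $m\ne m'$, then $|(m-m')\cdot L|\to\infty$. Since $\beta'\ge1$, the cross terms vanish in the limit.

So $\pi_N$ converges weakly to the law $\pi$ of $(m\cdot\lambda)\beta'(\omega)$, where $m$ has the distribution $|f_m|^2$ and $\omega$ is independent and uniform. This law dominates a multiple of Lebesgue measure on an interval. For the ring it has bounded support.

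In each variable, $f$ is a quotient of two affine functions. By irreducibility, it is a Blaschke factor of degree one in $\zeta_j$ for almost all values of the other variables on the torus. Hence
$$\sum_mm_j|f_m|^2=\int\bar f\,\zeta_j\partial_jf=1.$$
The mean of $\pi$ is therefore $2\sum_j\lambda_j=1$.

*Condition (2).* Since $b^M$ is divisible by $w^M$, only boundedly many terms of the series contribute to $K$. It suffices to treat products of indicator functions of intervals and convolution operators on $\ell^2(\mathbb Z)$ with symbols $e^{\pm i(\omega+M_i\beta(\omega))}$, where $M_i=O(N)$. The leftmost factor is an indicator.

With an error that is small in $\|\cdot\|_2$, and hence in $\|\cdot\|_4$, we replace the indicators by $\chi_i(t/N)$ with $\chi_i\in C_c^\infty(\mathbb R)$. We write all but the leftmost as Fourier integrals of modulations $e^{i\mu_it/N}$, and move the modulations to the left. This shifts the arguments of the symbols by $O(|\mu|/N)$.

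The product is now $\chi_0(t/N)$ times an absolutely convergent integral over $\mu$. The integrand is a modulation times a convolution with symbol $e^{iM\beta}h$, where $M=\sum\pm M_i$, $|h|=1$ and $|h'|\le c(1+|\mu|)$. Let
$$c_\tau=\int e^{i(M\beta(\omega)-\tau\omega)}h(\omega)\,\frac{d\omega}{2\pi}.$$
Since $\sum_\tau|c_\tau|^2=1$, dominated convergence in $\mu$ reduces the claim to the following: for fixed $\mu$, $\sup_{|\tau|>W}|c_\tau|\to0$ as $W\to\infty$, uniformly in $N$ and $M$.

If $|\tau|\ge2|M|\max\beta'$, integration by parts gives $c_\tau=O(1/|\tau|)$. Otherwise $|M|\ge W/(2\max\beta')$. We then remove small neighbourhoods of the finitely many zeros of $\beta''$. On the remaining intervals, van der Corput's lemma [18, Chapter VIII] bounds the integral by $O(|M|^{-1/2})$, uniformly in $\tau$. ∎

## Appendix A. A Summary of Results on Gaussian Vectors

Let $g,g'$ be independent standard Gaussian vectors, and put $g_p=pg+\sqrt{1-p^2}\,g'$. For real $C^1$ functions $f,h$ whose gradients grow at most polynomially,

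$$\mathbb E fh-\mathbb Ef\,\mathbb Eh=\int_0^1\mathbb E\langle\nabla f(g),\nabla h(g_p)\rangle\,dp,\tag{A.1}$$

$$\mathbb E|f-\mathbb Ef|^q\le c_q\,\mathbb E|\nabla f|^q,\qquad q=2,4,\tag{A.2}$$

with constants independent of the dimension; see [15, 16].

For a centered Lipschitz $f\in C^2$ with bounded Hessian, we use the following form of the second order Poincaré inequality [4]:

$$\big|\mathbb Ee^{if}-e^{-\mathbb Ef^2/2}\big|\le\operatorname{Lip}(f)\,\big(\mathbb E\|\nabla^2f\|^2\big)^{1/2}.\tag{A.3}$$

To see this, let $\Gamma(g)=\int_0^1\langle\nabla f(g),\mathbb E_{g'}\nabla f(g_p)\rangle\,dp$. By (A.1), $\mathbb E\Gamma=\mathbb Ef^2$ and $\frac d{da}\mathbb Ee^{iaf}=-a\,\mathbb E[\Gamma e^{iaf}]$. By (A.2) with $c_2=1$, the variance of $\Gamma$ is at most $4\operatorname{Lip}(f)^2\,\mathbb E\|\nabla^2f\|^2$. Integration over $a\in[0,1]$ gives (A.3).

**Lemma A.1.** *Let $Z,Z'$ be jointly circular Gaussian with variance $P>0$ and $\mathbb EZ\bar Z'=P\varrho$. Put $\xi=\phi(Z)-r(P)Z$ and $\xi'=\phi(Z')-r(P)Z'$. There is a probability vector $(p_j(P))_{j\ge1}$ such that, with $\psi_P(a)=\sum_{j\ge1}p_j(P)a^j$,*
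$$\mathbb E\,\xi\bar Z'=0,\qquad\mathbb E\,\xi\bar\xi'=\sigma(P)^2P\varrho\,\psi_P(|\varrho|^2).$$
*If $\phi$ is Lipschitz, then $\mathbb E\,d\phi(Z)=r(P)$.*

**Proof.** The normalized complex Hermite polynomials $H_{j,l}$ of Itô [10] form an orthonormal basis for the standard circular Gaussian measure. For standard variables with correlation $\varrho$, the covariance of $H_{j,l}$ and $H_{j',l'}$ is $\delta_{jj'}\delta_{ll'}\varrho^j\bar\varrho^l$.

Since $\phi$ commutes with rotations,
$$\phi(Z)=\sqrt P\sum_{j\ge0}\mathsf a_jH_{j+1,j}(Z/\sqrt P),\qquad \mathsf a_0=r(P).$$
Since $|\phi(Z)|=|Z|$, we have $\sum_j|\mathsf a_j|^2=1$. Take $p_j=|\mathsf a_j|^2/\sigma(P)^2$. The last claim is Gaussian integration by parts. ∎

## Appendix B. Products of Centered Diagonal and Delocalized Matrices

All matrices in this appendix are real and of size at most $\Lambda N$. A diagonal matrix depending on a standard Gaussian vector $g$ is *admissible* if its entries are centered and bounded by $\Lambda$, and the vector of its entries is a $C^1$ function of $g$ with Lipschitz constant at most $\Lambda$.

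**Lemma B.1.** *Let $\Delta_1,\dots,\Delta_m$ be admissible. Let $B_0,\dots,B_m$ be deterministic with $\|B_i\|\le\Lambda$ and $\|B_i\|_4\le\epsilon$. Then*

$$\big\|\mathbb E\,\Delta_1B_1\Delta_2\cdots B_{m-1}\Delta_m\big\|_2\le\delta(\epsilon)\qquad(m\ge1),\tag{B.1}$$

$$\mathbb E\,\|B_0\Delta_1B_1\cdots\Delta_mB_m\|_4^4\le\delta(\epsilon)\qquad(m\ge0),\tag{B.2}$$

*where $\delta$ depends only on $m$ and $\Lambda$, and $\delta(\epsilon)\to0$ as $\epsilon\to0$.*

The lemma extends to the block diagonal matrices of Section 2. Expand each $2\times2$ block in matrix units and absorb these into the neighbouring factors. Admissibility follows from Lemma 2.4(1), with $(g,g')$ as the Gaussian vector.

**Proof.** We use induction on $m$. The bound (B.2) is trivial for $m=0$, and the left side of (B.1) vanishes for $m=1$. Let $J_i$ be the Jacobian of the vector of entries of $\Delta_i$.

For (B.1), apply (A.1) to the $t$-th entry of $\Delta_1$ and the $(t,u)$ entry of the remaining product. For $2\le i\le m$, let $X_i=B_1\Delta_2\cdots B_{i-1}$, and let $Y_i$ be the product of the factors to the right of $\Delta_i$. Then
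$$\mathbb E\,\Delta_1B_1\cdots\Delta_m=\sum_{i=2}^m\int_0^1\mathbb E\big[(X_i\circ\Gamma_i)\,Y_i\big]\,dp,\qquad\Gamma_i=J_1(g_p)J_i(g)^{\mathsf T}.$$
Since $\|\Gamma_i\|\le\Lambda^2$, we have $\|\Gamma_i\|_4\le c$. So the $i$-th term is at most $c\,\mathbb E\|X_i\|_4$ in $\|\cdot\|_2$. This is small by (B.2) for fewer factors.

For (B.2), call the product $Q$. By (B.1), $\|\mathbb EQ\|_4^4\le c\|\mathbb EQ\|_2^2$ is small. Now write $Q=X_i\Delta_iY_i$, where $X_i$ denotes all factors to the left of $\Delta_i$. Then
$$|\nabla Q_{tu}|^2\le c\sum_i\sum_v(X_i)_{tv}^2(Y_i)_{vu}^2.$$
By (A.2) and Schur's inequality $\|Y\circ Y\|\le\|Y\|^2$,
$$\mathbb E\|Q-\mathbb EQ\|_4^4\le c\sum_i\mathbb E\big\|(X_i\circ X_i)(Y_i\circ Y_i)\big\|_2^2\le c\sum_i\mathbb E\|X_i\|_4^4.$$
Each $X_i$ is a product as in (B.2) with fewer than $m$ random factors. This closes the induction. ∎

## References

[1] D. Bambusi, A. Carati, A. Maiocchi. A survey on rigorous results for the dynamics of periodic FPU chains. arXiv:2606.07018.

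[2] J. J. Bussgang. Crosscorrelation functions of amplitude-distorted Gaussian signals. MIT Research Laboratory of Electronics, Technical Report 216, 1952.

[3] A. Carena, V. Curri, G. Bosco, P. Poggiolini, F. Forghieri. Modeling of the impact of nonlinear propagation effects in uncompensated optical coherent transmission links. *J. Lightwave Technol.*, 30:1524–1539, 2012.

[4] S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields*, 143:1–40, 2009.

[5] Y. Deng, Z. Hani. Full derivation of the wave kinetic equation. *Invent. Math.*, 233:543–724, 2023.

[6] Y. Deng, Z. Hani. Long time justification of wave turbulence theory. arXiv:2311.10082.

[7] R. Dudeja, Y. M. Lu, S. Sen. Universality of approximate message passing with semi-random matrices. arXiv:2204.04281.

[8] P. Germain, J. La, A. Menegaki. A review on the kinetic theory of oscillator chains. arXiv:2606.01358.

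[9] N. Gorini, C. Jones, D. Kunisky, L. Pesenti. Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729.

[10] K. Itô. Complex multiple Wiener integral. *Japan. J. Math.*, 22:63–86, 1952.

[11] V. Jakšić, C.-A. Pillet. Ergodic properties of classical dissipative systems I. *Acta Math.*, 181:245–282, 1998.

[12] E. Kabat, A. Y. Ramos, L. J. Fernández-Alcázar, T. Kottos. Nonlinear defect theory of thermalization in complex multimoded systems. arXiv:2402.18701.

[13] M. Könenberg. Return to equilibrium for an anharmonic oscillator coupled to a heat bath. arXiv preprint, 2011.

[14] H. Maassen. Return to thermal equilibrium by the solution of a quantum Langevin equation. *J. Stat. Phys.*, 34:239–262, 1984.

[15] I. Nourdin, G. Peccati. *Normal Approximations with Malliavin Calculus.* Cambridge University Press, 2012.

[16] G. Pisier. Probabilistic methods in the geometry of Banach spaces. Lecture Notes in Mathematics 1206, Springer, 1986.

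[17] M. Planck. *Vorlesungen über die Theorie der Wärmestrahlung.* Barth, 1906.

[18] E. M. Stein. *Harmonic Analysis.* Princeton University Press, 1993.

[19] T. Wang, X. Zhong, Z. Fan. Universality of approximate message passing algorithms and tensor networks. arXiv:2206.13037.

[20] V. I. Yudovich. Non-stationary flow of an ideal incompressible liquid. *USSR Comput. Math. Math. Phys.*, 3:1407–1456, 1963.

[21] The effect of discrete-time evolution on thermalisation in a lattice. arXiv:2511.08355.
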